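# A short proof of the stable central limit theorem in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Yang found the optimal total variation rate in the multivariate α-stable central limit theorem, for all 0 < α < 2. We give a short, self-contained proof. Splitting the sum into two halves gives

$$\Delta_n\le \Delta_{\lfloor n/2\rfloor}\Delta_{\lceil n/2\rceil}+C\delta_n,$$

where $\Delta_n$ is the total variation distance and $\delta_n$ is the rate for smooth test functions. Hence $\Delta_n\to0$, which follows from Plancherel's theorem, already forces $\Delta_n=O(\delta_n)$. The proof also removes their regularity assumption on the spectral measure and weakens their local lower bound to nonsingularity.

## 1. The theorem

Fix $0<\alpha<2$ and a probability measure $\nu$ on the unit sphere $\mathbb S\subset\mathbb R^d$. If $\alpha=1$, assume as in [7] that $\int\theta\,\nu(d\theta)=0$. Let $Y$ have the strictly stable law $\pi=S_\alpha(\nu)$, defined by

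$$\mathbb Ee^{i\langle t,Y\rangle}=e^{-\Psi(t)},\qquad \Psi(t)=\int_{\mathbb S}\psi_\alpha(\langle t,\theta\rangle)\,\nu(d\theta).$$

Here $\psi_\alpha(s)=|s|^\alpha(1-i\operatorname{sgn}(s)\tan\frac{\pi\alpha}2)$ for $\alpha\ne1$, and $\psi_1(s)=|s|+\frac{2i}{\pi}s\log|s|$.

Let $X,X_1,X_2,\dots$ be i.i.d. random vectors in $\mathbb R^d$. We use two hypotheses.

**(T)** There are $A,K,\gamma>0$ and a measurable function $\epsilon$ with $|\epsilon(r,\theta)|\le K(1\wedge r^{-\gamma})$ such that, for all $r>0$ and all Borel $B\subset\mathbb S$,

$$\mathbb P\Big(|X|\ge r,\ \frac X{|X|}\in B\Big)=\int_B\frac{A+\epsilon(r,\theta)}{r^\alpha}\,\nu(d\theta).$$

**(N)** For some $m\ge1$, the law of $X_1+\dots+X_m$ has a nonzero absolutely continuous part.

Following [7], call $X$ *symmetric* if $\int\theta\,\epsilon(r,\theta)\,\nu(d\theta)=0$ for all $r>0$. Put

$$S_n=\frac1{\sigma n^{1/\alpha}}\sum_{i=1}^n(X_i-\omega_n),\qquad \sigma^\alpha=A\alpha\int_0^\infty\frac{1-\cos y}{y^{1+\alpha}}\,dy,$$

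where $\omega_n$ equals $0$, $\mathbb E[X;|X|\le\sigma n]$ or $\mathbb EX$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Let $\mu_n$ be the law of $S_n$, and let

$$\Delta_n=\|\mu_n-\pi\|=\sup_{|f|\le1}|\mathbb Ef(S_n)-\mathbb Ef(Y)|,$$

the supremum being over Borel functions. Finally set

$$\delta_n=n^{-1}+n^{-\frac{2-\alpha}\alpha}+\ell_n\,n^{-\frac{\gamma}{\alpha\vee(1-\gamma)}}+\eta\, n^{-\frac{1-\alpha}\alpha}.$$

Here $\ell_n=1+\log n$ if $\alpha+\gamma\in\{1,2\}$, and $\ell_n=1$ otherwise. Also $\eta=1$ if $\alpha<1$ and $X$ is not symmetric, and $\eta=0$ otherwise.

**Theorem 1.** *Under (T) and (N), there is a constant $C$ such that $\Delta_n\le C\delta_n$ for all $n\ge1$.*

Comparing exponents shows that $\delta_n$ is at most a constant times the following quantities. These are exactly the bounds of [7, Theorem 1.1].

| Case | Bound |
|---|---|
| $\alpha>1$ | $n^{-(2-\alpha)/\alpha}+n^{-\gamma/\alpha}(\log n)^{\mathbf 1\{\gamma=2-\alpha\}}$ |
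| $\alpha=1$ | $n^{-1}+n^{-\gamma}(\log n)^{\mathbf 1\{\gamma=1\}}$ |
| $\alpha<1$, $\gamma>1-\alpha$ | $n^{-1}+n^{-(1-\alpha)/\alpha}$ |
| $\alpha<1$, $\gamma\le1-\alpha$ | $n^{-1}+n^{-\gamma/(1-\gamma)}(\log n)^{\mathbf 1\{\gamma=1-\alpha\}}$ |
| $\alpha<1$, $X$ symmetric | $n^{-1}+n^{-\gamma/(\alpha\vee(1-\gamma))}(\log n)^{\mathbf 1\{\gamma=1-\alpha\}}$ |

### Previous results

Li, Xu and Yang [7] proved these bounds under (T) and two further assumptions:

- The law of $X$ dominates a positive multiple of Lebesgue measure on some ball. This implies (N) with $m=1$.
- Either $\nu$ has a density bounded above and below, or $\nu$ is symmetric and satisfies a power bound on the mass of small caps.

They also proved a matching lower bound for Pareto summands.

Their proof of the upper bound is the only one I know. It first obtains some polynomial rate. This takes two decompositions of the law of $X$, gradient estimates for each, heat kernel bounds from the literature, and a backward induction on $\alpha$ through five ranges. Their Lemma 4.1 then improves the polynomial rate to $\delta_n$.

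The Gaussian counterpart is treated by Bally and Caramellino [1]. General inequalities that turn weak rates into total variation rates, such as those of Rásonyi [10], lose part of the exponent and do not give Theorem 1.

### What is new

The contribution is the proof. No preliminary rate is needed, because convergence *without any rate* improves itself to the full rate. We therefore use no gradient estimate for sums of the $X_i$, no heavy-tailed decomposition, no induction on $\alpha$ and no external heat kernel bound. The estimate for smooth test functions also becomes one computation for all $\alpha$.

The hypotheses are weaker as well. The regularity assumption on $\nu$ is dropped, and the local lower bound is replaced by (N). When $Y$ has a density, (N) is necessary, since otherwise $\Delta_n=2$ for all $n$.

The tools are classical.

- The identity (5) below belongs to Bergström's method of compositions. Rachev and Yukich [9] used convolution methods for stable limits in total variation, and Boutsikas [2] gave recursive bounds of a similar kind for the normal law. The expansion in [7, Lemma 4.1] is related.
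- Lemma 1 uses the standard separation of small jumps; compare [12].
- Lemma 2 is Lindeberg's method, applied to stable laws in [3, 7]. Its truncation radius is taken from [7, Appendix A].
- Lemma 3 is a multivariate form of Prokhorov's theorem [8], proved by the Fourier method of local limit theorems [4, 6].

All three lemmas are proved in full. Besides elementary Fourier analysis [5], we quote only the textbook formulas (1) and (2).

## 2. Notation and three lemmas

Constants $C,c>0$, and those implicit in $O(\cdot)$, never depend on $n$ or on the test function. We write $\|f\|_{C^k}$ for the largest sup norm of the partial derivatives of $f$ of orders $0,\dots,k$.

Replacing $X$ by $X/\sigma$ preserves $S_n$, (N), symmetry and (T), with new $A$ and $K$. So **we assume $\sigma=1$** in Sections 2–6.

**The stable law.** In polar coordinates $z=r\theta$, let $\Pi(dz)=A\alpha r^{-1-\alpha}\,dr\,\nu(d\theta)$. Let $\chi(z)$ equal $0$, $\mathbf 1_{|z|\le1}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The Lévy–Khintchine formula for $Y$ [11, §14] is

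$$\Psi(t)=\int\big(1-e^{i\langle t,z\rangle}+i\chi(z)\langle t,z\rangle\big)\,\Pi(dz).\tag{1}$$

Since $\Psi(st)=s^\alpha\Psi(t)$ for $s>0$, the associated semigroup is $P_sf(x)=\mathbb Ef(x+s^{1/\alpha}Y)$. Its generator is

$$Lf(x)=\int\big(f(x+z)-f(x)-\chi(z)\langle z,\nabla f(x)\rangle\big)\,\Pi(dz),$$

and Dynkin's formula states that

$$P_sf-f=\int_0^sP_uLf\,du\qquad(f\in C_b^2).\tag{2}$$

See [11, Theorem 31.5] for compactly supported $f$; a cutoff and dominated convergence give the general case. Taylor's formula and differentiation under the integral give $\|Lf\|_{C^k}\le C\|f\|_{C^{k+2}}$.

**The centering.** It depends on $n$ only when $\alpha=1$. In that case put $w(r)=\mathbb E[X/|X|;\,|X|>r]$. By (T) and $\int\theta\,d\nu=0$, we have $|w(r)|\le1\wedge Kr^{-1-\gamma}$. Fubini's theorem gives $\omega_n=\int_0^nw(r)\,dr-nw(n)$. Hence, for every $\alpha$,

$$|\omega_n|\le C,\qquad|\omega_n-\omega_k|\le Ck^{-\gamma}\quad(1\le k\le n).\tag{3}$$

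**Lemma 1 (the limit is smooth).** *We have $\operatorname{Re}\Psi(t)\ge c|t|^\alpha$. The vector $Y$ has a density $p$, and $\|P_1f\|_{C^4}\le C\|f\|_\infty$ for all bounded Borel $f$.*

**Lemma 2 (the rate for smooth functions).** *For all $f\in C_b^4$ and $n\ge1$,*

$$|\mathbb Ef(S_n)-\mathbb Ef(Y)|\le C\delta_n\|f\|_{C^4}.$$

**Lemma 3 (convergence without a rate).** *$\Delta_n\to0$.*

## 3. Proof of Theorem 1

From the form of $\delta_n$, there is a constant $D$ such that

$$\delta_k\le D\delta_n\qquad\text{whenever } n/3\le k\le n.\tag{4}$$

Let $n\ge2$, $k=\lfloor n/2\rfloor$ and $l=n-k$, so that $n/3\le k\le l<n$. Put $u=(k/n)^{1/\alpha}$ and $v=(l/n)^{1/\alpha}$. With primes denoting independent copies,

$$S_n\overset d=uS_k+vS_l'+b_n,\qquad Y\overset d=uY+vY',$$

where $b_n=n^{-1/\alpha}(k\omega_k+l\omega_l-n\omega_n)$. If $\alpha\ne1$ then $b_n=0$. If $\alpha=1$ then $|b_n|\le Cn^{-\gamma}\le C\delta_n$ by (3).

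Let $F,G,F_0,G_0$ be the laws of $uS_k,\ vS_l,\ uY,\ vY$. Then

$$F*G-\pi=(F-F_0)*(G-G_0)+(F-F_0)*G_0+F_0*(G-G_0).\tag{5}$$

The first term on the right has norm at most $\Delta_k\Delta_l$.

The integral of a Borel function $|f|\le1$ against the second term is $\mathbb E\tilde f(S_k)-\mathbb E\tilde f(Y)$, where $\tilde f(x)=\mathbb Ef(ux+vY)$. Since $u,v\in[3^{-1/\alpha},1]$, Lemma 1 gives $\|\tilde f\|_{C^4}\le C$. By Lemma 2, the second term therefore has norm at most $C\delta_k$. In the same way, the third has norm at most $C\delta_l$.

Finally, $\mu_n$ is the translate of $F*G$ by $b_n$. By Lemma 1, translating $\pi$ by $b_n$ changes it by at most $C|b_n|$ in norm. Using (4), we obtain

$$\Delta_n\le\Delta_k\Delta_l+C_1\delta_n.\tag{6}$$

By Lemma 3, choose $n_0\ge1$ such that $\Delta_{\lceil n/2\rceil}\le1/(2D)$ for all $n>n_0$. Choose $C_2\ge2C_1$ such that $\Delta_n\le C_2\delta_n$ for $n\le n_0$. For $n>n_0$, strong induction with (4) and (6) gives

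$$\Delta_n\le\frac{C_2\delta_k}{2D}+C_1\delta_n\le C_2\delta_n.\qquad\blacksquare$$

## 4. Proof of Lemma 1

Suppose that $\operatorname{Re}\Psi(t)=\int|\langle t,\theta\rangle|^\alpha\,\nu(d\theta)$ vanishes at some $t\ne0$. Then $\nu$ is carried by the hyperplane $t^\perp$. By (T) so is the law of $X$, which contradicts (N). Compactness and homogeneity now give $\operatorname{Re}\Psi(t)\ge c|t|^\alpha$.

By (1), $\pi$ is the convolution of a shifted compound Poisson law and the law with characteristic function $e^{-\Psi_0}$, where

$$\Psi_0(t)=\int_{|z|\le1}\big(1-e^{i\langle t,z\rangle}+i\langle t,z\rangle\big)\,\Pi(dz).$$

Since $\int_{|z|\le1}|z|^2\,\Pi(dz)<\infty$, the function $\Psi_0$ is smooth, and each of its derivatives is $O(1+|t|)$. Also $\operatorname{Re}\Psi_0(t)\ge c|t|^\alpha-2\Pi(|z|>1)$. So $e^{-\Psi_0}$ is a Schwartz function, and the corresponding law has a Schwartz density.

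Convolution with a probability measure does not increase $L^1$ norms. Hence $Y$ has a smooth density with all derivatives in $L^1$, which gives the bound on $P_1f$. ∎

## 5. Proof of Lemma 2

Fix $n$ and put

$$a=n^{-1/\alpha},\qquad h=a\omega_n=\mathbb E[\chi(aX)\,aX],\qquad Qf(x)=\mathbb Ef(x+aX-h).$$

We will show that

$$\|n(Qf-f)-Lf\|_\infty\le C\delta_n\|f\|_{C^4}.\tag{7}$$

This suffices. Indeed, let $P=P_{1/n}$. Applying (2) twice gives

$$\|n(Pf-f)-Lf\|_\infty\le n^{-1}\|L^2f\|_\infty\le C\delta_n\|f\|_{C^4}.$$

So $\|(Q-P)f\|_\infty\le Cn^{-1}\delta_n\|f\|_{C^4}$. Now $Q$ does not increase $\|\cdot\|_\infty$, and $P$ does not increase $\|\cdot\|_{C^4}$. The lemma thus follows from

$$\mathbb Ef(S_n)-\mathbb Ef(Y)=(Q^n-P^n)f(0)=\sum_{j=0}^{n-1}Q^{n-1-j}(Q-P)P^jf(0).$$

It remains to prove (7). Assume $\|f\|_{C^4}\le1$.

**Step 1: the difference of the tails.** On $\mathbb R^d\setminus\{0\}$, let $M=n\,\mathbb P(aX\in\cdot)-\Pi$. We integrate against $M$ only functions that are integrable for both measures. Since $na^\alpha=1$, hypothesis (T) says

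$$M\big(|z|\ge r,\ z/|z|\in B\big)=r^{-\alpha}\int_B\epsilon(r/a,\theta)\,\nu(d\theta).$$

Let $g$ be Lipschitz, with $g(0)=0$ and $\int_0^\infty\sup_\theta|\partial_rg(r\theta)|\,r^{-\alpha}dr<\infty$. Writing $g$ as the integral of its radial derivative and using Fubini's theorem, we get

$$\int g\,dM=\int_0^\infty\!\!\int_{\mathbb S}\partial_rg(r\theta)\,\frac{\epsilon(r/a,\theta)}{r^\alpha}\,\nu(d\theta)\,dr.\tag{8}$$

The fraction in (8) has modulus at most $KH(r)$, where $H(r)=r^{-\alpha}\big(1\wedge(a/r)^\gamma\big)$.

We need two integrals of $H$. First, splitting at $r=a$ gives

$$\int_0^1r^{j-1}H(r)\,dr\le C\big(a^{j-\alpha}+\ell_na^\gamma\big)\qquad(j\in\{1,2\},\ j>\alpha).\tag{9}$$

Note that $a^{2-\alpha}+\ell_na^\gamma\le\delta_n$.

Second, put $R=\infty$ if $\alpha+\gamma>1$, and $R=a^{-\gamma/(1-\gamma)}\ge1$ otherwise. Then

$$\int_1^RH(r)\,dr+R^{-\alpha}=a^\gamma\int_1^Rr^{-\alpha-\gamma}\,dr+R^{-\alpha}\le C\delta_n.\tag{10}$$

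In the first case the left side is $O(a^\gamma)$. In the second it is $O(\ell_nR^{-\alpha})$, because $a^\gamma R^{1-\gamma}=1$; and $R^{-\alpha}=n^{-\gamma/(1-\gamma)}$.

**Step 2: comparison with the generator.** Fix $y\in\mathbb R^d$. Define $\tau(r\theta)=(r\wedge1)\theta$ and

$$g(z)=f(y+z)-f(y)-\langle\tau(z),\nabla f(y)\rangle,\qquad\beta=\int\big(\tau(z)-\chi(z)z\big)\,M(dz).$$

By the definitions of $h$, $L$ and $M$,

$$n\big[\mathbb Ef(y+aX)-f(y)-\langle h,\nabla f(y)\rangle\big]-Lf(y)=\int g\,dM+\langle\beta,\nabla f(y)\rangle.\tag{11}$$

We have $|g|\le C$, and $|\partial_rg(r\theta)|\le C(r\wedge1)$ for $r\neq1$. Replacing $g(r\theta)$ by $g((r\wedge R)\theta)$ changes $\int g\,dM$ by $O(R^{-\alpha})$, because both measures defining $M$ give mass at most $(A+K)R^{-\alpha}$ to $\{|z|>R\}$. Apply (8) to the modified function, and then use (9) and (10):

$$\Big|\int g\,dM\Big|\le C\Big(\int_0^1rH(r)\,dr+\int_1^RH(r)\,dr+R^{-\alpha}\Big)\le C\delta_n.$$

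Also $|\beta|\le C\delta_n$, as follows.

- If $\alpha>1$, the integrand of $\beta$ is $-(r-1)_+\theta$. So (8) gives $|\beta|\le K\int_1^\infty H\le Ca^\gamma$.
- If $\alpha=1$, the integrand is $\theta\mathbf 1_{r>1}$. So $|\beta|=n|w(n)|\le Kn^{-\gamma}$.
- If $\alpha<1$, the integrand is $(r\wedge1)\theta$. By (8), $\beta=0$ when $X$ is symmetric. Otherwise $\eta=1$, and $|\beta|\le K\int_0^1H\le C\delta_n$ by (9).

Thus (11) is $O(\delta_n)$, uniformly in $y$.

**Step 3: the shift.** Take $y=x-h$ in (11), so that $\mathbb Ef(y+aX)=Qf(x)$. By (3), $|h|\le Ca$. Hence

$$f(y)+\langle h,\nabla f(y)\rangle=f(x)+O(a^2),\qquad Lf(y)=Lf(x)+O(a).$$

It follows that $n(Qf-f)(x)-Lf(x)=O(\delta_n+na^2+a)$. Since $a\le na^2+n^{-1}\le\delta_n$, this proves (7). ∎

## 6. Proof of Lemma 3

Let $\mu$ be the law of $X$ and $\varphi$ its characteristic function. Hats denote Fourier transforms, and $c$ is the constant of Lemma 1.

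**Low frequencies.** Lemma 2, applied to sines and cosines, shows that $\hat\mu_n\to e^{-\Psi}$ uniformly on compact sets. So there is an integer $N_0\ge1$ such that

$$|\varphi(N^{-1/\alpha}t)|^N=|\hat\mu_N(t)|\le e^{-c/2}\qquad(N\ge N_0,\ 1\le|t|^\alpha\le2).$$

For $0<|\xi|\le\xi_0:=N_0^{-1/\alpha}$, take $N=\lceil|\xi|^{-\alpha}\rceil\le2|\xi|^{-\alpha}$ and $t=N^{1/\alpha}\xi$. This gives

$$|\varphi(\xi)|\le e^{-c|\xi|^\alpha/4}\qquad(|\xi|\le\xi_0).$$

Hence $|\hat\mu_n(t)|\le e^{-c|t|^\alpha/4}$ on the ball $B_n=\{|t|\le\xi_0n^{1/\alpha}\}$. By dominated convergence,

$$\hat\mu_n\mathbf 1_{B_n}\to e^{-\Psi}\quad\text{in }L^2.\tag{12}$$

**High frequencies.** By (N), we can write $\mu^{*m}=q(x)\,dx+\lambda$, where $\lambda$ is a nonnegative measure and $q\ge0$ is bounded with $\int q>0$. In particular $\hat q\in L^2$.

The function $|\hat q|$ is continuous, tends to zero at infinity, and is strictly less than $\int q$ away from the origin. So there is $\kappa\in(0,1)$ with

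$$|\hat q(\xi)|+\|\lambda\|\le\kappa\qquad(|\xi|\ge\xi_0).$$

For $n\ge m$ put $j=\lfloor n/m\rfloor$. Let $\rho_n$ be the image of the measure

$$\big(\mu^{*jm}-\lambda^{*j}\big)*\mu^{*(n-jm)}$$

under $x\mapsto n^{-1/\alpha}(x-n\omega_n)$. Then $0\le\rho_n\le\mu_n$ and $\|\mu_n-\rho_n\|\le\kappa^j$. So $|\hat\rho_n-\hat\mu_n|\le\kappa^j$ everywhere.

For $t\notin B_n$ and $\xi=n^{-1/\alpha}t$, the numbers $\varphi(\xi)^m$ and $\hat\lambda(\xi)$ have modulus at most $\kappa$ and differ by $\hat q(\xi)$. Therefore

$$|\hat\rho_n(t)|\le\big|\varphi(\xi)^{mj}-\hat\lambda(\xi)^j\big|\le j\kappa^{j-1}|\hat q(\xi)|.$$

Combining the bounds on and off $B_n$, we get

$$\|\hat\rho_n-\hat\mu_n\mathbf 1_{B_n}\|_{L^2}\le Cn^{d/(2\alpha)}j\kappa^{j-1}\to0.\tag{13}$$

**Conclusion.** By (12), (13) and Plancherel's theorem, $\rho_n$ has a density $p_n\ge0$, and $p_n\to p$ in $L^2$. Since $\mu_n\ge\rho_n$, for every ball $B$ we have

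$$\tfrac12\Delta_n=\sup_E\big(\pi(E)-\mu_n(E)\big)\le\int(p-p_n)_+\le|B|^{1/2}\|p-p_n\|_{L^2}+\pi(B^c).$$

Let $n\to\infty$, and then let $B$ increase to $\mathbb R^d$. ∎

The proof of Theorem 1 is complete.

## 7. Optimality

For completeness we also prove the two-sided bound of [7, Theorem 1.2], using the same test function as there.

**Theorem 2.** *Let $X$ have density proportional to $|x|^{-d-\alpha}\mathbf 1_{|x|\ge1}$, and let $\nu$ be uniform. Then $\Delta_n\asymp n^{-1}+n^{-(2-\alpha)/\alpha}$ for all $n\ge1$.*

*Proof.* Hypothesis (N) holds, and (T) holds with $A=1$, $\epsilon(r,\theta)=(r^\alpha-1)\mathbf 1_{r<1}$ and $\gamma=3$. Moreover $X$ is symmetric and $\omega_n=0$. So Theorem 1 gives the upper bound.

Put $\Lambda=\Psi(e_1)=\int|\theta_1|^\alpha\,\nu(d\theta)$. In the radial integral for $1-\varphi$, write $\int_1^\infty=\int_0^\infty-\int_0^1$. This gives

$$\varphi(se_1)=1-\Lambda\sigma^\alpha s^\alpha+\frac{\alpha s^2}{2d(2-\alpha)}+O(s^4)\qquad(s\downarrow0).$$

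Taking $s=\sigma^{-1}n^{-1/\alpha}$, we find

$$\log\hat\mu_n(e_1)+\Lambda=\frac{\alpha+o(1)}{2d(2-\alpha)\sigma^2}\,n^{-(2-\alpha)/\alpha}-\frac{\Lambda^2+o(1)}{2}\,n^{-1}.$$

If $\alpha\ne1$, one of the two terms dominates.

If $\alpha=1$, then $\sigma=\pi/2$ and the first coefficient tends to $2/(\pi^2d)$. For a standard Gaussian vector $Z$ in $\mathbb R^d$,

$$\sqrt{2/\pi}=\mathbb E|Z_1|=\Lambda\,\mathbb E|Z|\le\Lambda\sqrt d.$$

Thus $\Lambda^2/2\ge1/(\pi d)>2/(\pi^2d)$, and the two terms do not cancel.

Testing against $\cos\langle e_1,\cdot\rangle$ gives $\Delta_n\ge|\hat\mu_n(e_1)-e^{-\Lambda}|$, so the lower bound holds for all large $n$. Finally, no $\Delta_n$ is zero, since strict stability would then give $\Delta_{jn}=0$ for every $j$. The lower bound therefore holds for all $n$ after adjusting the constant. ∎
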